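\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhom}{\delta_{\mathrm{hom}}}

\title{The homomorphism threshold of $K_{1,s,t}$:\\ a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Huang and Liu proved that
$\dhom(K_{1,s,t})\ge\max\{\frac13,\frac{s}{1+s+t}\}$ for $1\le s\le t$,
with equality when $(t-s+1)^2\le s$ and $3s\ge2t+2$. Their proof uses the
graph removal lemma, a hypergraph Tur\'an theorem, a random construction and
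the known chromatic threshold of $K_{1,s,t}$. We give a short proof of the
whole statement that quotes only the theorems of Brooks and Ramsey. In the
upper bound, it replaces the error term $\eps n$ in the minimum degree by an
explicit constant. The same ideas determine $\dhom(K_{1,s,\dots,s})$ for any
number of parts, which also recovers their theorem on accumulation points.
\end{abstract}

\section{Introduction}

How large must the minimum degree of an $H$-free graph be before the graph can
be compressed to bounded size without creating $H$? The \emph{homomorphism
threshold} $\dhom(H)$ is the infimum of the numbers $\gamma\ge0$ for which
there is a finite $H$-free graph $F$ such that every $H$-free graph $G$ with
$\delta(G)\ge\gamma|V(G)|$ has a homomorphism to $F$. Here all graphs are
simple, and $H$-free means having no subgraph isomorphic to $H$. If $F$ is
allowed to contain $H$, one obtains the chromatic threshold $\delta_\chi(H)$ of
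Erd\H{o}s and Simonovits~\cite{ES}. Allen, B\"ottcher, Griffiths, Kohayakawa
and Morris~\cite{ABGKM} showed that $\delta_\chi(H)$ takes just three values
once $\chi(H)\ge3$ is fixed.

Much less is known about $\dhom$. It was determined for the triangle by
\L{}uczak~\cite{L}, for all cliques by Goddard and Lyle~\cite{GL}, and for
cliques glued along a common subclique by Huang, Rong and
Shangguan~\cite{HRS}. For each of these graphs it equals $\delta_\chi$.
Gishboliner, Huang and Liu then showed that $\dhom$ takes infinitely many values
on $3$-chromatic graphs, by proving the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GHL}}]\label{thm:main}
Let $1\le s\le t$ be integers. Then
\[
\dhom(K_{1,s,t})\ge\max\Bigl\{\frac13,\frac{s}{1+s+t}\Bigr\}.
\]
If also $(t-s+1)^2\le s$ and $3s\ge2t+2$, then
$\dhom(K_{1,s,t})=\frac{s}{1+s+t}$.
\end{theorem}

See the survey~\cite{HL} for further context. We know of no earlier proof of
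Theorem~\ref{thm:main} other than the original one.

\subsection{Results}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm:main}. The upper bound comes out in a sharper form.
Throughout, put
\[
M:=15st\,2^{15s+1}.
\]

\begin{theorem}\label{thm:upper}
Let $1\le s\le t$ satisfy $(t-s+1)^2\le s$ and $3s\ge2t+2$. Every $n$-vertex
$K_{1,s,t}$-free graph $G$ with $\delta(G)\ge\frac{s}{1+s+t}\,n+M$ has
$\chi(G)\le s+t$.
\end{theorem}

In~\cite{GHL} this is proved for large $n$ with $\eps n$ in place of $M$. That
paper also shows, using a separate grid construction, that $\frac{r-2}{r-1}$ is
an accumulation point of $\{\dhom(H):\chi(H)=r\}$ for every $r\ge3$
\cite[Theorem 1.3]{GHL}. For $r\ge4$ the thresholds involved are estimated but
not determined. As a by-product of our proof we obtain exact values.

\begin{theorem}\label{thm:multi}
Let $q,s\ge2$, and let $H=K_{1,s,\dots,s}$ have $q$ parts of size $s$. Then
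\[
\dhom(H)=1-\frac{s+1}{q(s+1)-1}.
\]
\end{theorem}

For $q=r-1$ these values increase strictly to $\frac{r-2}{r-1}$ as
$s\to\infty$, so the accumulation theorem follows.

\subsection{Ideas and their sources}

\paragraph{The upper bound.}
The longest step in~\cite{GHL} splits $G$ into two parts of internal maximum
degree $o(n)$ \cite[Lemma 2.9]{GHL}. Erd\H{o}s's hypergraph theorem and the
removal lemma are used once to partition most of the vertices. They are then
used again, together with a weighted count of non-edges, to control the
remaining ones. We instead delete the edges lying in at least $n/15$ triangles.
This destroys every triangle, and a double count shows that \emph{each} vertex
loses fewer than $15s$ edges. What is left is a spanning bipartite graph, so
no vertices have to be put back.

The fact that deleting such heavy edges destroys all triangles was used by Fox
and Wigderson~\cite{FW}. Huang, Rong and Shangguan~\cite{HRS} showed that when a
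fan is forbidden, the heavy edges have bounded degree and cover boundedly many
vertices. For $K_{1,s,t}$ they may cover arbitrarily many vertices, but a degree
bound is all we need. The last step, coloring each part by Brooks' theorem,
follows \cite[Lemma 3.7]{GHL}; we prove it in full.

\paragraph{The lower bound.}
As in~\cite{GHL}, we attach a small gadget to a large complete bipartite graph,
and we keep their cyclic pattern of attachment. We replace their random gadget
by a single step of Zykov's construction~\cite{Z}, in which cliques are added
instead of vertices. Counting the triangles on an edge then excludes
$K_{1,s,t}$.

The bound $1/3$ is quoted in~\cite{GHL} from~\cite{ABGKM}, and goes back to a
construction of Hajnal~\cite{ES} based on Kneser graphs. To be self-contained,
we run his construction with the shift graphs of Erd\H{o}s and
Hajnal~\cite{EH}. That these have very large independent sets is due to
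Erd\H{o}s, Hajnal and Szemer\'edi~\cite{EHS}. The parity device that we use to
find such sets is also known; compare~\cite{TW}.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the partition lemma, and
Section~\ref{sec:main} completes the proofs of Theorems~\ref{thm:main}
and~\ref{thm:upper}. Theorem~\ref{thm:multi}, which is not needed for them, is
proved in Section~\ref{sec:multi}. Section~\ref{sec:remarks} has some closing
remarks.

\section{Preliminaries}\label{sec:prelim}

We write $N(v)$ for the neighborhood of $v$, and $d_S(v):=|N(v)\cap S|$. Our
upper bounds on $\dhom$ come from colorings, through the following observation.

\begin{fact}\label{fact:target}
Let $H$ be connected. Suppose that for each $\gamma>\alpha$, every sufficiently
large $H$-free graph $G$ with $\delta(G)\ge\gamma|V(G)|$ has $\chi(G)<|V(H)|$.
Then $\dhom(H)\le\alpha$.
\end{fact}

\begin{proof}
Given $\gamma$, let $F$ be the disjoint union of $K_{|V(H)|-1}$ and the finitely
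many $H$-free graphs that are too small for the hypothesis to apply.
\end{proof}

\subsection{Classical results}

\begin{theorem}[Brooks~\cite{B}]\label{thm:brooks}
Let $r\ge3$. A graph of chromatic number at least $r$ contains $K_{1,r}$ or
$K_r$, or else $r=3$ and it contains an odd cycle.
\end{theorem}

\begin{theorem}[Ramsey~\cite{R}]\label{thm:ramsey}
For all $k,C\ge1$ there is an $m$ such that, in every $C$-coloring of the
$k$-subsets of $[m]$, some $(k+1)$-set has all its $k$-subsets of the same color.
\end{theorem}

We also use the triangle case of the Andr\'asfai--Erd\H{o}s--S\'os
theorem~\cite{AES}, whose standard proof we recall.

\begin{fact}\label{fact:AES}
An $n$-vertex triangle-free graph with minimum degree greater than $2n/5$ is
bipartite.
\end{fact}

\begin{proof}
Otherwise take a shortest odd cycle. It is induced and has length $\ell\ge5$.
No vertex has three neighbors on it: they would cut it into three arcs of length
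at least two, and an odd one of these arcs would close to a shorter odd cycle.
So the degrees on the cycle sum to at most $2n$, and one of them is at most
$2n/\ell\le2n/5$.
\end{proof}

\subsection{A partition with bounded internal degrees}

Given $S\subseteq V(G)$, call a vertex $y$ \emph{$S$-typical} if
$G[N(y)\cap S]$ is $K_{1,s}$-free.

\begin{fact}\label{fact:typical}
If $G$ is $K_{1,s,t}$-free, then fewer than $t2^{|S|}$ vertices fail to be
$S$-typical.
\end{fact}

\begin{proof}
At most $2^{|S|}$ subsets of $S$ are vertex sets of copies of $K_{1,s}$, and
each of them has at most $t-1$ common neighbors.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $G$ be a $K_{1,s,t}$-free graph on $n\ge M$ vertices with
$\delta(G)\ge2n/5+15s$. Then $V(G)$ can be partitioned into two sets, each
inducing a graph of maximum degree less than $15s$.
\end{lemma}

\begin{proof}
Call an edge $uv$ \emph{heavy} if $|N(u)\cap N(v)|\ge n/15$. Any three
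neighborhoods have total size at least $6n/5$, so their three pairwise
intersections have total size at least $n/5$. Hence every triangle has a heavy
edge.

Suppose that a vertex $v$ sends heavy edges to all vertices of a set $S$ of size
$15s$. If $y\in N(v)$ is $(S\cup\{v\})$-typical, then $d_S(y)\le s-1$. So
Fact~\ref{fact:typical} gives
\[
sn\le\sum_{u\in S}|N(u)\cap N(v)|=\sum_{y\in N(v)}d_S(y)
<(s-1)n+15s\cdot t2^{15s+1}\le sn,
\]
which is absurd. Thus every vertex lies in fewer than $15s$ heavy edges.

Deleting the heavy edges therefore leaves a triangle-free graph of minimum
degree greater than $2n/5$. It is bipartite by Fact~\ref{fact:AES}, and all
edges of $G$ inside its two sides are heavy.
\end{proof}

\section{The homomorphism threshold of \texorpdfstring{$K_{1,s,t}$}{K(1,s,t)}}
\label{sec:main}

By Fact~\ref{fact:target}, the upper bound in Theorem~\ref{thm:main} follows
from Theorem~\ref{thm:upper}. We prove the lower bound first.

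\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

To show that $\dhom(H)\ge\alpha$, it suffices to find, for each integer $C\ge1$,
$H$-free graphs $G_N$ with $\liminf_{N\to\infty}\delta(G_N)/|V(G_N)|\ge\alpha$
that map to no $H$-free graph on at most $C$ vertices. Both terms of the maximum
come from one construction.

\begin{construction}\label{con}
Let $W$ be a graph with a vertex partition $A\cup B$, and let $1\le b\le a$. Let
$A_1,\dots,A_a$ be subsets of $A$ covering each vertex of $A$ exactly $b$ times.
Obtain $G_N$ from $W$ by adding disjoint sets $X_1,\dots,X_a$ of size $N$ and
$Y$ of size $bN$, all edges between $X_i$ and $A_i\cup Y$ for each $i$, and all
edges between $Y$ and $B$. Write $X:=X_1\cup\dots\cup X_a$.
\end{construction}

Every vertex has at least $bN$ neighbors in $X\cup Y$, so
\begin{equation}\label{eq:ratio}
\frac{\delta(G_N)}{|V(G_N)|}\ge\frac{bN}{(a+b)N+|V(W)|}
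\longrightarrow\frac{b}{a+b}\qquad\text{as }N\to\infty.
\end{equation}

\begin{proof}[Proof that $\dhom(K_{1,s,t})\ge s/(1+s+t)$]
Let $m:=(t+1)C^{t+1}$ and $A:=[m]\times[t+1]$. Two vertices of $A$ are adjacent
when they lie in the same \emph{row} $\{j\}\times[t+1]$. For every independent
set $I\subseteq A$, add a new $s$-clique $B_I$ and join it completely to $I$.
This defines $W$, with $B:=\bigcup_IB_I$. Apply Construction~\ref{con} with
$a=t+1$, $b=s$ and
\[
A_i:=[m]\times\{i+1,\dots,i+s\}\qquad(\text{addition modulo }t+1).
\]
The limit in~\eqref{eq:ratio} is $s/(1+s+t)$, so the next two claims finish the
proof.

\begin{claim}\label{cl:image}
If $\varphi:G_N\to F$ is a homomorphism and $|V(F)|\le C$, then the image of
$\varphi$ contains $K_{1+s+t}$.
\end{claim}

\begin{poc}
By the pigeonhole principle, there are distinct rows $j_1,\dots,j_{t+1}$ with
the same ordered image, which is a $(t+1)$-clique $Q$. The diagonal
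$I:=\{(j_p,p):p\in[t+1]\}$ is independent and $\varphi(I)=Q$. Hence the
$s$-clique $\varphi(B_I)$ is completely joined to $Q$.
\end{poc}

\begin{claim}\label{cl:free}
The graph $G_N$ is $K_{1,s,t}$-free.
\end{claim}

\begin{poc}
Call the rows and the cliques $B_I$ \emph{blocks}. We show that an edge not
inside a block lies in at most $s-1$ triangles. For edges meeting $X\cup Y$ this
holds because
\begin{equation}\label{eq:link}
\text{for $v\in X\cup Y$, every component of $G_N[N(v)]$ is $K_1$ or $K_s$.}
\end{equation}
Any other such edge is $uv$ with $u\in I$ and $v\in B_I$ for some $I$. Since
$N(v)\subseteq B_I\cup I\cup Y$ and $u$ has no neighbor in $I\cup Y$, all common
neighbors of $u$ and $v$ lie in $B_I\setminus\{v\}$.

In $K_{1,s,t}$, the vertex of the first part is joined to every other vertex by
an edge lying in at least $s$ triangles. As the blocks are disjoint, a copy of
$K_{1,s,t}$ would lie inside one block. But blocks have at most $t+1$ vertices.
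\end{poc}
\end{proof}

\begin{proof}[Proof that $\dhom(K_{1,s,t})\ge1/3$]
Fix $\ell\ge2$, put $k:=2\ell+1$, and take $m$ from Theorem~\ref{thm:ramsey}.
Let $W$ be the shift graph: its vertices are the increasing $k$-tuples in $[m]$,
and $(x_1,\dots,x_k)$ is adjacent to $(x_2,\dots,x_{k+1})$ whenever
$x_1<\dots<x_{k+1}$. By the choice of $m$, we have $\chi(W)>C$.

For a permutation $\pi$ of $[m]$, let $A_\pi$ consist of the tuples whose entry
of largest $\pi$-value is in an even position, and so is neither first nor last.
This set is independent. Indeed, if two adjacent tuples belonged to it, both
maxima would be attained among their shared entries, hence at the same entry.
But the positions of that entry in the two tuples differ by one.

By symmetry, every tuple lies in exactly an $\ell/k$ fraction of the $m!$ sets
$A_\pi$. Since $\ell/k>1/3$, any three tuples include two in a common $A_\pi$,
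so $W$ is triangle-free. Apply Construction~\ref{con} to these sets, with
$B=\emptyset$. The vertices of $X\cup Y$ have independent neighborhoods, so
$G_N$ is triangle-free too, and it maps to no graph on at most $C$ vertices. The
limit in~\eqref{eq:ratio} is $\ell/(3\ell+1)$, which tends to $1/3$ as
$\ell\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

It remains to color the two parts given by Lemma~\ref{lem:partition}.

\begin{lemma}\label{lem:color}
Let $s\ge2$ and $r=s+k$, where $k\ge1$ is an integer with $k^2\le s$. Let $X,Y$
be disjoint vertex sets in a $K_{1,s,t}$-free graph $G$, with
$d_Y(x)\ge\frac sr|Y|+t2^{r+1}$ for all $x\in X$. Then $\chi(G[X])\le r-1$.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:brooks}, some $S\subseteq X$ is the vertex set
of a copy of $K_{1,r}$, of $K_r$, or (only when $r=3$, and so $s=2$) of
$K_{1,2}$. Let $T$ be the set of $S$-typical vertices in $Y$. As $|S|\le r+1$,
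Fact~\ref{fact:typical} gives
\begin{equation}\label{eq:T}
d_T(x)>\tfrac sr|T|\qquad\text{for all }x\in S.
\end{equation}
In the last two cases $|S|=r$, so some $y\in T$ has at least $s+1$ neighbors in
$S$. These span a copy of $K_{1,s}$, although $y$ is typical.

In the first case, count the non-adjacent pairs between $T$ and the $r$ leaves.
A vertex of $T$ adjacent to the center has at most $s-1$ neighbors among the
leaves, so it misses at least $k+1$ of them. By~\eqref{eq:T}, there are more
than $\frac sr|T|$ such vertices, while each leaf misses fewer than
$\frac kr|T|$ vertices of $T$. Hence $(k+1)\frac sr|T|<k|T|$. This says that
$(k+1)s<k(s+k)$, that is, $s<k^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $h:=1+s+t$. The condition $3s\ge2t+2$ gives $s/h\ge2/5$, $s\ge2$ and
$M\ge15s+t2^{t+2}$. Also $n>\delta(G)\ge M$. So Lemma~\ref{lem:partition} yields
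a partition $V(G)=X\cup Y$ in which every vertex has at least $sn/h+t2^{t+2}$
neighbors on the other side. In particular $|X|,|Y|>sn/h$, and therefore
$s<h|Y|/n<t+1$.

Let $r:=\lceil h|Y|/n\rceil$. Then $1\le r-s\le t-s+1\le\sqrt s$ and
$sn/h\ge\frac sr|Y|$, so Lemma~\ref{lem:color} gives
$\chi(G[X])\le r-1<h|Y|/n$. By symmetry $\chi(G[Y])<h|X|/n$. Adding the two
bounds, we get $\chi(G)<h$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Exact values at every chromatic number}\label{sec:multi}

We now prove Theorem~\ref{thm:multi}. The case $q=2$ is part of
Theorem~\ref{thm:main}, so let $q\ge3$. Since $s\ge2$,
\[
\mu:=\frac{s+1}{q(s+1)-1}\le\frac3{3q-1}<\frac2{2q-1}.
\]

\subsection{The upper bound in Theorem~\ref{thm:multi}}

In this subsection only, we use three further published results about
$n$-vertex graphs.
\begin{itemize}
\item[(a)] A $K_{q+1}$-free graph with minimum degree greater than
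$(1-\frac3{3q-1})n$ is $q$-partite~\cite{AES}.
\item[(b)] For $\gamma>1-\frac2{2q-1}$ there is $c=c(q,\gamma)>0$ such that, in a
graph with minimum degree at least $\gamma n$, every $K_{q+1}$ has an edge lying
in at least $cn^{q-1}$ copies of $K_{q+1}$ \cite[Lemma 2.3]{FW}.
\item[(c)] A graph with no complete $(q-1)$-partite subgraph with parts of size
$s$ has $o(n^{q-1})$ copies of $K_{q-1}$. This is the theorem of
Erd\H{o}s~\cite{E}, applied to the hypergraph of $(q-1)$-cliques.
\end{itemize}

Fix $\eps>0$, let $n$ be large, and let $G$ be an $n$-vertex $H$-free graph with
$\delta(G)\ge(1-\mu+2\eps)n$. By (c),
\begin{equation}\label{eq:few}
\text{the common neighborhood of any copy of $K_{1,s}$ spans $o(n^{q-1})$ copies
of $K_{q-1}$.}
\end{equation}
Take $c$ from (b) with $\gamma=1-\mu$, and call an edge \emph{heavy} if it lies
in at least $cn^{q-1}$ copies of $K_{q+1}$. Suppose that $v$ sends heavy edges to
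all vertices of a set $S$ of size $\lceil s/c\rceil$. Then there are at least
$sn^{q-1}$ pairs $(u,Q)$ with $u\in S$ and $Q$ a $(q-1)$-clique in
$N(u)\cap N(v)$. By~\eqref{eq:few}, only $o(n^{q-1})$ cliques $Q$ occur in $s$ or
more pairs. So there are at most $(s-1+o(1))n^{q-1}$ pairs, a contradiction.

Deleting the heavy edges thus leaves a $K_{q+1}$-free graph $L$ with
$\delta(L)\ge n-m$, where $m:=(\mu-\eps)n$. By (a), $L$ has a partition into
independent sets $V_1,\dots,V_q$. Each has size at most $m$, hence also at least
$n-(q-1)m$. A vertex of $V_i$ misses at most $m-|V_i|$ vertices outside $V_i$, so
any $s+1$ vertices of $V_i$ have at least
\[
n-|V_i|-(s+1)(m-|V_i|)\ge(s+1)n-(qs+1)m\ge(q-2)m+\eps n
\]
common neighbors. Among these we can build a $(q-1)$-clique greedily, with at
least $\eps n$ choices at each step. By~\eqref{eq:few}, $G[V_i]$ is therefore
$K_{1,s}$-free, and so $s$-colorable. Hence $\chi(G)\le qs<|V(H)|$, and
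Fact~\ref{fact:target} gives $\dhom(H)\le1-\mu$.\qed

\subsection{The lower bound in Theorem~\ref{thm:multi}}

Take the graph $G_N$ of Claims~\ref{cl:image} and~\ref{cl:free}, with $t=s$. Let
$Z$ be the graph on $(s+1)N$ vertices consisting of one $K_s$ and isolated
vertices. Let $G$ be the join of $G_N$ and $q-2$ copies of $Z$. Then $G$ has
$(q(s+1)-1)N+O(1)$ vertices, and each has at most $(s+1)N+O(1)$ non-neighbors.
So $\delta(G)\ge(1-\mu-o(1))|V(G)|$ as $N\to\infty$. By Claim~\ref{cl:image},
every homomorphic image of $G$ on at most $C$ vertices contains a clique of order
$2s+1+(q-2)s=|V(H)|$.

It remains to show that $G$ is $H$-free, so suppose that $H\subseteq G$. Any set
of more than $s$ vertices of $H$ induces a connected subgraph of $H$. Thus each
copy of $Z$ contains at most $s$ vertices of $H$, and $U:=V(H)\cap V(G_N)$ has at
least $2s+1$ vertices. Each $v\in U$ then has more than $s$ $H$-neighbors in $U$,
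and they form a connected set. By~\eqref{eq:link}, this forces $U\subseteq V(W)$.
For $v\in A$, the components of its neighborhood in $W$ are the rest of its row
and the cliques $B_I$ with $v\in I$, all of order $s$. So $U\subseteq B$. This is
impossible, because $U$ is connected and the components of $W[B]$ have order $s$.
Hence $\dhom(H)\ge1-\mu$.\qed

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:upper} is best possible up to the additive constant. Indeed, the
first example in Section~\ref{sec:lower}, with $C=s+t$, gives $K_{1,s,t}$-free
graphs with minimum degree at least $\frac{s}{1+s+t}n-O_{s,t}(1)$ and chromatic
number greater than $s+t$.

We have not reproved the results of~\cite{GHL} on VC-dimension. However, their
upper bound for $K_{1,s,t}$ with $s\ge2$ \cite[Theorem 5.4]{GHL} needs the
removal lemma only to obtain a bipartition with small internal degrees, and
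Lemma~\ref{lem:partition} supplies one.

It is conjectured in~\cite{GHL} that the lower bound in Theorem~\ref{thm:main} is
the true value for all $s\le t$. Our proof does not enlarge the known range. When
$3s\ge2t+2$, the only obstacle is the hypothesis $k^2\le s$ in
Lemma~\ref{lem:color}.

\end{document}
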